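\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Ore Localization of Ext and the Auslander Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vyas proved, for three classes of Auslander-Gorenstein rings, that $\Ext^{i}_{R}(R/P,M)$ commutes with localization at the clique of a prime ideal $P$ when that clique is localizable and $M$ has finite flat dimension. We give a short proof by dimension shifting. It uses only the Auslander condition and the finite generation of $\Ext^{i}_{R}(R/P,R)$ as a right module, so the second layer condition, grade-symmetry and finite injective dimension can all be dropped.
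\end{abstract}

\maketitle

Over a commutative noetherian ring, $\Ext^{i}_{R}(N,-)$ commutes with localization whenever $N$ is finitely generated, as one sees from a free resolution of $N$. If $R$ is noncommutative and $P$ is an ideal, then $\Ext^{i}_{R}(R/P,M)$ is still a right $R$-module. Given an Ore set $X$, one can therefore ask for an isomorphism of right $R/P$-modules
\begin{equation}\label{star}
\Ext^{i}_{R}(R/P,M)\otimes_{R}R_{X}\cong \Ext^{i}_{R_{X}}(R_{X}/P_{X},M_{X}). \tag{$*$}
\end{equation}
The module structure now comes from the left action on $R/P$, which a free resolution does not carry, and \eqref{star} can fail (\cite[\S 6]{V}). The main positive result of Vyas in \cite{V} is the following.

\begin{TheoA}[Vyas]
Let $k$ be a field, and suppose that one of the following holds:
\begin{itemize}
\item[a.)] $R$ is Auslander-Gorenstein, grade-symmetric and weakly bifinite, and satisfies the second layer condition.
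\item[b.)] $R$ is a $k$-algebra with a noetherian connected filtration for which $\gr R$ is commutative and AS-Gorenstein.
\item[c.)] $R$ is a complete local Auslander-Gorenstein $k$-algebra whose maximal ideal has finite codimension over $k$.
\end{itemize}
If $P$ is a prime ideal whose clique is localizable, and $X$ is the Ore set of that clique, then \eqref{star} holds for all $i$ and all modules $M$ of finite flat dimension.
\end{TheoA}

The proof in \cite{V}, which is the only earlier one we know, extends work of Brown and Levasseur \cite{BL}. It shows that the left annihilator of the first non-zero bimodule $\Ext^{j}_{R}(R/P,R)$ is a prime in the clique of $P$, and that this bimodule is torsionfree on both sides. In case a.), this is done through the structure of tame injective modules and a duality for $R_{X}$. In cases b.) and c.), it is done through the trace property for dualizing complexes of Yekutieli and Zhang \cite{YZ}. A spectral sequence of Ischebeck \cite{Is} then passes from $R$ to $M$.

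In this paper, we show that there is no need to find the left annihilator. What matters is that $X$ acts bijectively on the left of $\Ext^{i}_{R}(R/P,R)\otimes_{R}R_{X}$, and this can be checked by induction on $i$: the Auslander condition gives injectivity, and finite length gives surjectivity. The outcome is one argument for all three cases, and a more general statement.

\begin{TheoB}
Let $R$ be a noetherian ring which satisfies the Auslander condition, let $X$ be an Ore set, and let $P$ be an ideal such that $R_{X}/P_{X}$ is artinian. Suppose that every $\Ext^{i}_{R}(R/P,R)$ is finitely generated as a right module. Then \eqref{star} holds, naturally in $M$, for all $i$ and all modules $M$ of finite flat dimension.
\end{TheoB}

In \S 1, we fix notation and write down the natural map underlying \eqref{star}. In \S 2, which is not used later, we recover the companion theorem of \cite{V} for FBN rings.

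In \S 3, we carry out the induction. The new step is Lemma \ref{shift}, a dimension shift in the style of the acyclicity lemma of Peskine and Szpiro \cite{PS}. The use of finite length to pass from injectivity to bijectivity is taken from \cite[Proposition 3.3]{YZ} and \cite[Corollary 3.4]{V}.

In \S 4, we prove Theorem B and deduce Theorem A. We also obtain \cite[Theorem 4.3]{V}, the form of the result for `localizably correct' primes. No result of \cite{V} is used. Dualizing complexes enter only through a theorem of Chan, Wu and Zhang \cite{CWZ}, also used in \cite{V}, which we quote to verify the finite generation hypothesis in case c.).

Throughout, $R$ is a left and right noetherian ring, $X$ is a left and right Ore set in $R$, and $P$ is an ideal, not necessarily prime. Modules are right modules unless we say otherwise, and we write $\Hom_{R^{\op}}$ and $\Ext_{R^{\op}}$ when working with left modules.

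\section{Preliminaries}

\subsection*{Ore Sets}

We use the following standard facts (\cite[Chapter 10]{GW}). The ring $R_{X}$ is flat over $R$ on both sides. The set $P_{X}=PR_{X}=R_{X}P$ is an ideal of $R_{X}$, and $R_{X}/P_{X}$ is the localization of $R/P$ on either side. The $X$-torsion elements of a module $M$ form a submodule, the kernel of $M\rightarrow M_{X}=M\otimes_{R}R_{X}$. This map is an isomorphism exactly when $X$ acts bijectively on $M$, that is, when $M$ is an $R_{X}$-module. The same holds for left modules.

If $P$ is a prime ideal with a localizable clique, then by definition the set $X$ of elements regular modulo every prime of the clique is an Ore set, and $R_{X}/P_{X}$ is simple artinian. We need nothing else about cliques.

\subsection*{The Auslander Condition}

The ring $R$ satisfies the \textit{Auslander condition} if, for every finitely generated module $N$, every $i$ and every left submodule $T\subseteq\Ext^{i}_{R}(N,R)$, we have
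$$\Ext^{p}_{R^{\op}}(T,R)=0 \quad\text{for all } p<i,$$
and likewise with left and right exchanged. It is \textit{Auslander-Gorenstein} if it also has finite injective dimension on both sides. Such a ring is \textit{weakly bifinite} if $\Ext^{i}_{R}(B,R)$ is finitely generated on both sides for every $i$ and every bimodule subquotient $B$ of $R$.

\subsection*{The Comparison Map}

For a module $M$, put
$$L^{i}(M)=\Ext^{i}_{R}(R/P,M)\otimes_{R}R_{X}.$$
This is a right $R_{X}/P_{X}$-module. As $R_{X}$ is flat, $L^{0}$ is left exact, and a short exact sequence of modules gives a natural long exact sequence for the functors $L^{i}$. We also put
$$E^{i}=\Ext^{i}_{R}(R/P,R),\qquad V^{i}=L^{i}(R)=E^{i}\otimes_{R}R_{X}.$$
Left multiplication on $R$ makes $E^{i}$ an $(R,R/P)$-bimodule and $V^{i}$ an $(R,R_{X}/P_{X})$-bimodule.

The next lemma is routine; compare \cite[Proposition 1.6]{BL}.

\begin{Lemma}\label{basic}
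The following hold, and the isomorphisms are natural.
\begin{itemize}
\item[a.)] If $M$ is $X$-torsion, then $L^{0}(M)=0$.
\item[b.)] If $M$ is flat, then $L^{i}(M)\cong M\otimes_{R}V^{i}$. In particular, if $G$ is a finitely generated free left module, then $L^{i}(\Hom_{R^{\op}}(G,R))\cong\Hom_{R^{\op}}(G,V^{i})$.
\item[c.)] For any $M$, we have $L^{i}(M_{X})\cong\Ext^{i}_{R_{X}}(R_{X}/P_{X},M_{X})$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part a.) holds because $\Hom_{R}(R/P,M)$ is the submodule $\ann_{M}(P)$ of $M$.

Let $F$ be a resolution of $R/P$ by finitely generated free modules. Then $F_{X}$ is a free resolution of $R_{X}/P_{X}$, and
$$\Hom_{R}(F,M)\cong M\otimes_{R}\Hom_{R}(F,R),\qquad \Hom_{R}(F,M_{X})\cong\Hom_{R_{X}}(F_{X},M_{X}).$$
Taking cohomology gives $\Ext^{i}_{R}(R/P,M)\cong M\otimes_{R}E^{i}$ for flat $M$, and
$$\Ext^{i}_{R}(R/P,M_{X})\cong\Ext^{i}_{R_{X}}(R_{X}/P_{X},M_{X})$$
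for any $M$. Both isomorphisms are natural with respect to endomorphisms of the module $R/P$, so they are right $R$-linear. Now apply $-\otimes_{R}R_{X}$, which does not change a module that is already an $R_{X}$-module.
\end{proof}

Write $\theta^{i}_{M}:L^{i}(M)\rightarrow L^{i}(M_{X})$ for the map induced by $M\rightarrow M_{X}$. By Lemma \ref{basic} c.), to prove \eqref{star} it is enough to show that $\theta^{i}_{M}$ is bijective.

\section{FBN Rings}

For FBN rings, no homological hypothesis is needed. As in \cite{V}, the reason is the following result of Brown (see \cite[Theorem 1.1]{GJ}). We derive it from Cauchon's theorem \cite{Ca}: if $N$ is a finitely generated module over a right FBN ring $R$, then $R/\ann(N)$ embeds in $N^{n}$ for some $n$.

\begin{Lemma}\label{stable}
If $R$ is right FBN, then every essential extension $N$ of an $X$-torsion module is $X$-torsion.
\end{Lemma}

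\begin{proof}
We may assume that $N$ is finitely generated. Put $B=R/\ann(N)$, and let $I$ be the kernel of $B\rightarrow B_{X}$. Since $B$ embeds in $N^{n}$, the ideal $I$ is essential as a right ideal of $B$. It is also $X$-torsion on the left and finitely generated on the right, so $xI=0$ for some $x\in X$. Replacing $x$ by a power, we may assume that $x$ and $x^{2}$ have the same right annihilator in $B$. Then $xB\cap I=0$, whence $xB=0$ and $Nx=0$.
\end{proof}

\begin{Theorem}
If $R$ is right FBN, then \eqref{star} holds for all $i$ and all modules $M$. If $M$ is an $(S,R)$-bimodule, the isomorphism is also left $S$-linear.
\end{Theorem}

\begin{proof}
By Lemma \ref{stable}, an $X$-torsion module has an injective resolution by $X$-torsion modules, so every $L^{i}$ vanishes on it. The kernel and cokernel of $M\rightarrow M_{X}$ are $X$-torsion, so $\theta^{i}_{M}$ is bijective. The last assertion follows from naturality.
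\end{proof}

\section{The Bimodules $\Ext^{i}_{R}(R/P,R)\otimes_{R}R_{X}$}

In this section, we show that the $V^{i}$ are left $R_{X}$-modules under the hypotheses of Theorem B. The inductive step rests on the following lemma.

\begin{Lemma}\label{shift}
Fix $i\geq 0$, and suppose that $X$ acts bijectively on the left of $V^{q}$ for all $q<i$. Let $T$ be a finitely generated $X$-torsion left module with $\Ext^{p}_{R^{\op}}(T,R)=0$ for all $p<i$. Then $\Hom_{R^{\op}}(T,V^{i})=0$.
\end{Lemma}

\begin{proof}
Let $G$ be a resolution of $T$ by finitely generated free left modules, and let $C=\Hom_{R^{\op}}(G,R)$. This is a complex $0\rightarrow C^{0}\rightarrow C^{1}\rightarrow\cdots$ of right modules, with cohomology $h^{p}=\Ext^{p}_{R^{\op}}(T,R)$. By Lemma \ref{basic} b.), applying $L^{q}$ to each term of $C$ gives the complex $\Hom_{R^{\op}}(G,V^{q})$.

As $T$ is $X$-torsion, $R_{X}\otimes_{R}G$ is a free resolution of the zero module, and so is contractible. Hence $\Hom_{R^{\op}}(G,W)$ is exact for every left $R_{X}$-module $W$. Taking $W=R_{X}$, we see that $C\otimes_{R}R_{X}$ is exact, so every $h^{p}$ is $X$-torsion. Taking $W=V^{q}$, we see that
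\begin{equation}\label{row}
0\rightarrow L^{q}(C^{0})\rightarrow L^{q}(C^{1})\rightarrow\cdots\quad\text{is exact for } q<i.
\end{equation}

Let $K^{p}$ be the cokernel of $C^{p-1}\rightarrow C^{p}$, so that $K^{0}=C^{0}$. The differential induces a map $u_{p}:K^{p}\rightarrow C^{p+1}$ with kernel $h^{p}$. Since $h^{p-1}=0$ for $p\leq i$, we have exact sequences
\begin{equation}\label{ses}
0\rightarrow K^{p-1}\xrightarrow{\ u_{p-1}\ }C^{p}\rightarrow K^{p}\rightarrow 0\qquad(1\leq p\leq i).
\end{equation}

We claim that $L^{q}(u_{i-q})$ is injective for $0\leq q\leq i$. For $q=0$, the kernel is $L^{0}(h^{i})$, which is zero by Lemma \ref{basic} a.). Suppose that the claim holds for some $q<i$, and put $p=i-q$. Given $a\in L^{q}(K^{p})$, its image in $L^{q}(C^{p+1})$ is a cocycle, so by \eqref{row} it is the image of some $b\in L^{q}(C^{p})$. As $L^{q}(u_{p})$ is injective, $b$ maps to $a$. Thus $L^{q}(C^{p})\rightarrow L^{q}(K^{p})$ is surjective, and the long exact sequence of \eqref{ses} shows that $L^{q+1}(u_{p-1})$ is injective. This proves the claim.

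For $q=i$, the claim says that $\Hom_{R^{\op}}(G_{0},V^{i})\rightarrow\Hom_{R^{\op}}(G_{1},V^{i})$ is injective. The kernel of this map is $\Hom_{R^{\op}}(T,V^{i})$.
\end{proof}

\begin{Proposition}\label{bij}
Under the hypotheses of Theorem B, $X$ acts bijectively on the left of $V^{i}$ for all $i$.
\end{Proposition}

\begin{proof}
We use induction on $i$. Let $x\in X$, and suppose that $xv=0$, where $v=e\otimes y^{-1}$ with $e\in E^{i}$ and $y\in X$. Then $xez=0$ for some $z\in X$. Replacing $e$ by $ez$ and $y$ by $yz$, we may assume that $xe=0$.

The left submodule $T=Re$ of $E^{i}$ is then $X$-torsion, and the Auslander condition gives $\Ext^{p}_{R^{\op}}(T,R)=0$ for $p<i$. By Lemma \ref{shift}, the map $T\subseteq E^{i}\rightarrow V^{i}$ is zero. Hence $e\otimes 1=0$, and $v=0$.

Left multiplication by $x$ is therefore an injective endomorphism of the right module $V^{i}$. This module is finitely generated over the artinian ring $R_{X}/P_{X}$, so it has finite length, and the endomorphism is bijective.
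\end{proof}

\section{From $R$ to Modules of Finite Flat Dimension}

\begin{Lemma}\label{reduce}
If $X$ acts bijectively on the left of every $V^{i}$, then $\theta^{i}_{M}$ is bijective for all $i$ and all modules $M$ of finite flat dimension.
\end{Lemma}

\begin{proof}
If $M$ is flat, then so is $M_{X}$, and Lemma \ref{basic} b.) identifies $\theta^{i}_{M}$ with the natural map
$$M\otimes_{R}V^{i}\rightarrow M\otimes_{R}R_{X}\otimes_{R}V^{i}.$$
This is bijective because $V^{i}\rightarrow R_{X}\otimes_{R}V^{i}$ is.

Otherwise, choose an exact sequence $0\rightarrow M'\rightarrow F\rightarrow M\rightarrow 0$ with $F$ free, so that $M'$ has smaller flat dimension than $M$. The maps $\theta$ form a morphism from the long exact sequence of this sequence to that of its localization. Induction on flat dimension and the five lemma finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
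Combine Proposition \ref{bij}, Lemma \ref{reduce} and Lemma \ref{basic} c.).
\end{proof}

\subsection*{The Three Classes of Rings}

It remains to see that the rings in Theorem A satisfy the hypotheses of Theorem B. This has nothing to do with the Ore set, and is known (compare \cite[Lemma 2.1]{YZ}).

\begin{proof}[Proof of Theorem A]
The ring $R_{X}/P_{X}$ is artinian because the clique is localizable. We must check that $R$ satisfies the Auslander condition, and that each $E^{i}$ is finitely generated on the right.

In case a.), both statements are among the hypotheses.

In case b.), $\gr R$ is a commutative Gorenstein ring, so it is Auslander-Gorenstein (\cite{Ba}). A positively filtered ring is Auslander-Gorenstein whenever its associated graded ring is (\cite[Theorem 4.1]{Bj}), so $R$ satisfies the Auslander condition.

For finite generation, we use the usual Rees ring argument. Let $A=\bigoplus_{n}(F_{n}R)t^{n}$ be the Rees ring, which is noetherian with $A/At=\gr R$. Let $N$ be the Rees ring of $R/P$ for the induced filtration, and put $D=\Ext^{i}_{A}(N,A)$. This is a graded bimodule, on which $t$ acts in the same way on both sides. It is finitely generated on the left, so it vanishes in sufficiently negative degrees. As $t$ is regular on $A$ and on $N$, there is an embedding of right modules
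$$D/Dt\hookrightarrow\Ext^{i}_{A}(N,\gr R)\cong\Ext^{i}_{\gr R}(N/Nt,\gr R).$$
Since $\gr R$ is commutative, the right action on the last module is the usual one, so that module is noetherian. By the graded Nakayama lemma, $D$ is finitely generated on the right. Inverting the central element $t$ gives $D[t^{-1}]\cong E^{i}[t,t^{-1}]$, so $E^{i}\cong D/D(t-1)$ is finitely generated on the right.

In case c.), the Auslander condition is a hypothesis. Let $d$ be the injective dimension of $R$. Over any Auslander-Gorenstein ring, the finitely generated modules $N$ with $\Ext^{i}(N,R)=0$ for all $i\neq d$ have finite length, they form a non-zero Serre subcategory on each side, and $\Ext^{d}(-,R)$ is a duality between these two categories (\cite[Chapter III, \S 4]{LVO}). Our ring has only one simple module $S$ on each side. Hence $\Ext^{i}(S,R)$ is zero for $i\neq d$ and simple for $i=d$; in other words, $R$ is AS-Gorenstein.

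We now quote \cite[Theorem 0.1]{CWZ}, applied to the pre-balanced dualizing complex $R[d]$. If $R$ is a noetherian, complete local, AS-Gorenstein $k$-algebra whose maximal ideal has finite codimension, then $\Ext^{i}_{R}(B,R)$ is finitely generated on both sides for every $k$-central bimodule $B$ which is finitely generated on both sides. Take $B=R/P$.
\end{proof}

\subsection*{Localizably Correct Primes}

Vyas obtains Theorem A as a special case of \cite[Theorem 4.3]{V}, in which the information about the bimodules $E^{i}$ is made into a hypothesis. Let $R$ be grade-symmetric and Auslander-Gorenstein, let $P$ be prime, and let $j$ be the least integer with $E^{j}\neq 0$. Then $P$ is called \textit{right localizably correct} if its clique is localizable, with Ore set $X$, the right $R/P$-module $E^{i}$ is torsion for all $i>j$, and there are bimodule isomorphisms
$$E^{j}\otimes_{R}R_{X}\cong R_{X}\otimes_{R}E^{j}\cong\Ext^{j}_{R_{X}}(R_{X}/P_{X},R_{X}).$$
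This form of the theorem needs only Lemma \ref{reduce}.

\begin{Corollary}
If $P$ is right localizably correct, then \eqref{star} holds for all $i$ and all modules $M$ of finite flat dimension.
\end{Corollary}

\begin{proof}
The artinian localization $R_{X}/P_{X}$ is the Goldie quotient ring of $R/P$, so $V^{i}=0$ for $i\neq j$. By hypothesis, $V^{j}\cong R_{X}\otimes_{R}E^{j}$ is a left $R_{X}$-module. Thus Lemma \ref{reduce} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} H. Bass, \textit{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82} (1963), 8--28.

\bibitem{Bj} J.-E. Bj\"ork, \textit{The Auslander condition on noetherian rings}, S\'eminaire d'Alg\`ebre Paul Dubreil et Marie-Paul Malliavin (1987--88), Lecture Notes in Math. 1404, Springer, 1989, 137--173.

\bibitem{BL} K. A. Brown and T. Levasseur, \textit{Cohomology of bimodules over enveloping algebras}, Math. Z. \textbf{189} (1985), 393--413.

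\bibitem{Ca} G. Cauchon, \textit{Les T-anneaux, la condition (H) de Gabriel et ses cons\'equences}, Comm. Algebra \textbf{4} (1976), 11--50.

\bibitem{CWZ} D. Chan, Q.-S. Wu and J. J. Zhang, \textit{Pre-balanced dualizing complexes}, Israel J. Math. \textbf{132} (2002), 285--314.

\bibitem{GJ} K. R. Goodearl and D. A. Jordan, \textit{Localizations of injective modules}, Proc. Edinburgh Math. Soc. \textbf{28} (1985), 289--299.

\bibitem{GW} K. R. Goodearl and R. B. Warfield, Jr., \textit{An Introduction to Noncommutative Noetherian Rings}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Is} F. Ischebeck, \textit{Eine Dualit\"at zwischen den Funktoren Ext und Tor}, J. Algebra \textbf{11} (1969), 510--531.

\bibitem{LVO} H. Li and F. Van Oystaeyen, \textit{Zariskian Filtrations}, Kluwer, 1996.

\bibitem{PS} C. Peskine and L. Szpiro, \textit{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

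\bibitem{V} R. Vyas, \textit{Ore localization and minimal injective resolutions}, arXiv:1302.6101 (2013).

\bibitem{YZ} A. Yekutieli and J. J. Zhang, \textit{Multiplicities of indecomposable injectives}, J. London Math. Soc. \textbf{71} (2005), 100--120; arXiv:math/0305209.

\end{thebibliography}

\end{document}
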